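\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{result}{Main result}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\tbeta}{\tilde{\beta}^*}
\newcommand{\id}{\mathfrak{I}}
\newcommand{\bias}{\textup{\textsc{bias}}}
\DeclareMathOperator{\tr}{trace}

\title{\bf Functional linear and single-index models:\\ A short proof of the master theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

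\begin{document}
\maketitle

\begin{abstract}
With Gaussian process predictors, penalized least squares in a reproducing kernel Hilbert space (RKHS) estimates the index of a functional linear model and the direction of the index of a single-index model. Balasubramanian, M\"uller and Sriperumbudur derived their estimation rates for both models from one master theorem, whose proof depends on the Koltchinskii--Lounici inequality. We give a short proof that uses only textbook facts. One moment bound for an average of Gaussian products controls all the error due to the empirical covariance: it is applied first to a fixed function and then to an independent Gaussian function. The argument keeps the logarithmic dependence of the sample size on the confidence level, has explicit constants, and removes two hypotheses. We also show that a restriction on the confidence level, used in the original proof but absent from its statement, cannot simply be omitted, and we give a bound that holds without it.
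\end{abstract}

\section{Introduction}

Many regression problems pair a scalar response $Y$ with a predictor $X$ that is a random function on $S=[0,1]$. A standard description of such data is the functional single-index model
\begin{equation}\label{eq:model}
Y=g(\langle X,\beta^*\rangle)+\epsilon,
\end{equation}
with index $\beta^*\in L^2(S)$, link $g:\mathbb{R}\to\mathbb{R}$ and noise $\epsilon$. The choice $g(x)=x$ gives the functional linear model. For the linear model and independent copies $(X_i,Y_i)_{i\le n}$ of $(X,Y)$, \citet{YC} introduced the estimator
\begin{equation}\label{eq:estimator}
\hat\beta:=\underset{\beta\in\calH}{\arg\min}\ \frac1n\sum_{i=1}^n\big(Y_i-\langle X_i,\beta\rangle\big)^2+\lambda\|\beta\|_\calH^2,
\end{equation}
where $\calH$ is an RKHS and $\lambda>0$.

\citet*{BMS}, cited below as BMS, showed that for Gaussian $X$ the same estimator recovers a multiple $\tbeta$ of $\beta^*$ without knowledge of $g$. Their main result, the \emph{master theorem} (BMS, Theorem 3.1), bounds $\|\hat\beta-\tbeta\|$ without assuming that $\tbeta\in\calH$ or that the kernel and covariance operators commute. Its proof estimates six terms. It invokes the covariance inequality of \citet{KL} twice, along with Cordes' inequality, an infinite-dimensional Stein identity and a lemma on Gaussian quadratic forms. In this work we prove the theorem without importing any of these results.

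\subsection{Main contributions}

\textit{Methodology:} After a change of variables, the normal equation for $\hat\beta$ has three terms. One is an average of centered vectors, for which a variance calculation suffices. The other two contain the same random operator $D$, a rescaled difference of the empirical and true covariances. For a fixed function $f$, a rotation by $45$ degrees bounds the $p$th moment of $Df$ by a product of moments of two Gaussian norms. This handles the second term. The third requires the operator norm, which is where BMS need a deep theorem. We get it from the bound just described, by taking $f$ to be an independent Gaussian function. This costs only a constant factor once $p$ exceeds the effective dimension. No net, chaining, Gaussian comparison, isoperimetry or entropy argument is needed.

\medskip\noindent\textit{Theory:} The argument gives a bound that is stronger than the master theorem and needs no smoothness assumption.

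\begin{result}[Informal]
Let $\beta_\lambda$ be the population version of $\hat\beta$, let $\rho(\lambda)$ be the standard deviation of $\langle X,\tbeta-\beta_\lambda\rangle$, and let $N(\lambda)$ be the effective dimension. If $n\gtrsim N(\lambda)\vee\log(1/\delta)$, then with probability at least $1-3\delta$,
\[
\|\hat\beta-\beta_\lambda\|\lesssim\|\Xi\|^{1/4}\left[\sqrt{\frac{(\sigma^2+\sqrt\varkappa)N(\lambda)}{n\delta}}+\rho(\lambda)\sqrt{\frac{N(\lambda)\vee\log(1/\delta)}{n}}\right].
\]
Here $\sigma^2$ measures the noise, $\varkappa$ measures the nonlinearity, and $\Xi$ is defined in \eqref{eq:quantities}.
\end{result}

The master theorem follows by a few lines of algebra. One qualification concerns its statement: the proof in BMS restricts the confidence level in a way that their theorem does not record. We prove their inequality under that restriction, extend it to the remaining confidence levels, and show by a counterexample that the extension needs a correction factor.

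\subsection{Related works}

Comparing a ridge estimator with its population version in coordinates adapted to the penalty is standard; see \citet{CD} and \citet{HKZ}. BMS do so too, and we keep their Chebyshev bound for the noise. That least squares finds the direction of the index under a Gaussian design goes back to \citet{Br}. \citet{GSS} sharpened the rates of BMS and extended them to spectral regularization; their results are rates in probability under eigenvalue decay conditions. \citet{MR} analyze ridge regression without matrix concentration. They bound the expected prediction error for bounded covariates and a linear regression function, which does not cover the present theorem.

Our proof contains a derivation of the case of the Koltchinskii--Lounici inequality that it needs, and other simplified proofs of that inequality exist. \citet{vH} obtains the expectation bound by decoupling and a Gaussian comparison theorem; the tail then needs a separate concentration inequality. \citet{Zh} treats sub-Gaussian vectors by entropy duality with truncated Gaussian posteriors. Either could be substituted into the proof of BMS, together with its tools.

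The two devices used here instead are both known. Decoupling by rotation appears for sample covariances in \citet{LV}. Estimating an operator norm with a random test vector goes back at least to \citet{Di}. The works closest to our use of it are \citet{Ba}, who derives variational tail bounds for norms of random vectors and matrices, including positive semidefinite sums, from moments along random directions, and \citet{DM}, who bound injective norms of tensors by high moments of random projections. Inequality \eqref{eq:test} below is an elementary instance of this principle. Our contribution is to combine the two devices so that the master theorem reduces to one vector moment bound.

\subsection{Organization}

Section~\ref{sec:method} derives the error equation and Section~\ref{sec:main} states the results. Section~\ref{sec:interpret} explains three conventions implicit in BMS and is not used in proving the theorems. Section~\ref{sec:prediction} treats prediction. Proofs are in Section~\ref{sec:proofs}, with two short Gaussian lemmas in Appendix~\ref{sec:aux}.

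\subsection{Notations}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(S)$, and also use $\|\cdot\|$ for Euclidean and operator norms. For a random scalar, vector or operator $V$, put $\|V\|_p:=(\E\|V\|^p)^{1/p}$. The range of $A$ is $\mathscr{R}(A)$, the order on self-adjoint operators is $\preceq$, and $(x\otimes x)f:=\langle x,f\rangle x$. We abbreviate $A+\lambda I$ to $A+\lambda$ and set $A^0:=I$. The symbol $\lesssim$ denotes inequality up to a constant factor, $a\vee b:=\max(a,b)$, and $(\phi_j)_{j\ge1}$ is the orthonormal cosine basis of $L^2(S)$.

\section{Methodology}\label{sec:method}

Throughout, $X$ is a centered Gaussian element of $L^2(S)$, so its covariance $C:=\E[X\otimes X]$ has finite trace. The noise satisfies $\E[\epsilon\mid X]=0$ and $\E[\epsilon^2\mid X]\le\sigma^2$. With $s:=\langle X,\beta^*\rangle$, the link is locally absolutely continuous and $g'(s)$ is integrable. Define
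\[
\vartheta:=\E[g'(s)],\qquad \tbeta:=\vartheta\beta^*,\qquad \eta:=g(s)-\langle X,\tbeta\rangle,\qquad\varkappa:=\E[\eta^4],
\]
and assume $\varkappa<\infty$. If $\E s^2>0$, the centered Gaussian element $X-sC\beta^*/\E s^2$ is uncorrelated with $s$, hence independent of it. The scalar Stein identity $\E[sg(s)]=\vartheta\,\E s^2$ then gives
\begin{equation}\label{eq:stein}
\E[YX]=\frac{\E[sg(s)]}{\E s^2}\,C\beta^*=C\tbeta.
\end{equation}
If $\E s^2=0$, both $\E[YX]$ and $C\tbeta$ vanish.

Let $\id:\calH\to L^2(S)$ be the bounded inclusion map, and put
\[
T:=\id\id^*,\qquad\Lambda:=T^{1/2}CT^{1/2},\qquad\Lambda_\lambda:=\Lambda+\lambda,\qquad Q:=\Lambda_\lambda^{-1/2}T^{1/2}.
\]
The operators $TC$, $CT$ and $\Lambda$ have the same nonzero spectrum, so $TC+\lambda$ and $CT+\lambda$ are invertible. From $\Lambda_\lambda T^{1/2}=T^{1/2}(CT+\lambda)$ and its adjoint we get
\begin{equation}\label{eq:Q}
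Q=\Lambda_\lambda^{1/2}T^{1/2}(CT+\lambda)^{-1},\qquad Q^*Q=T(CT+\lambda)^{-1}=(TC+\lambda)^{-1}T.
\end{equation}
The rescaled predictor $W:=QX$ is Gaussian with covariance
\[
\Sigma:=QCQ^*=\Lambda_\lambda^{-1}\Lambda\preceq I.
\]

Write $\hat C:=\frac1n\sum_iX_i\otimes X_i$ and $\hat R:=\frac1n\sum_iY_iX_i$. The first-order condition for \eqref{eq:estimator} is $\lambda\hat\beta=\id^*(\hat R-\hat C\id\hat\beta)$. Applying $\id$ and viewing $\hat\beta$ in $L^2(S)$, it becomes $(T\hat C+\lambda)\hat\beta=T\hat R$. Define the population version by $(TC+\lambda)\beta_\lambda=TC\tbeta$. Subtracting,
\[
(TC+\lambda)(\hat\beta-\beta_\lambda)=Tv,\qquad v:=\hat R-\hat C\tbeta+(\hat C-C)(\tbeta-\hat\beta).
\]
Put $u:=Qv$ and $D:=Q(\hat C-C)$. By \eqref{eq:Q},
\begin{equation}\label{eq:error}
\hat\beta-\beta_\lambda=Q^*u,\qquad
u=\underbrace{Q(\hat R-\hat C\tbeta)}_{\texttt{Term 1}}+\underbrace{D(\tbeta-\beta_\lambda)}_{\texttt{Term 2}}-\underbrace{DQ^*u}_{\texttt{Term 3}}.
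\end{equation}
All three theorems below come from this equation.

\section{Main results}\label{sec:main}

Define
\begin{equation}\label{eq:quantities}
\begin{aligned}
N(\lambda)&:=\tr(\Sigma),&\qquad\Xi&:=T\Lambda_\lambda^{-2}T,\\
\bias(\lambda)&:=\|\tbeta-\beta_\lambda\|,&\rho(\lambda)&:=\|C^{1/2}(\tbeta-\beta_\lambda)\|.
\end{aligned}
\end{equation}
Since $\beta_\lambda=T(CT+\lambda)^{-1}C\tbeta$, the quantities $N(\lambda)$, $\Xi$ and $\bias(\lambda)$ are those of BMS. We begin with the general bound, proved in Section~\ref{sec:proof1}.

\begin{theorem}[Explicit bound for estimation]\label{thm:explicit}
Let $\lambda>0$ and $\delta\in(0,1/e]$, and let $p$ be the smallest even integer with $p\ge N(\lambda)\vee\log(1/\delta)$. If $n\ge6000p$, then with probability at least $1-3\delta$,
\[
\|\hat\beta-\tbeta\|\le\bias(\lambda)+\|\Xi\|^{1/4}\left[2\sqrt{\frac{(\sigma^2+\sqrt{3\varkappa})N(\lambda)}{n\delta}}+22\,\rho(\lambda)\sqrt{\frac pn}\right].
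\]
\end{theorem}

Bounding $\rho(\lambda)\sqrt p$ under a range condition, as we do in Section~\ref{sec:proof2}, gives the theorem of BMS.

\begin{theorem}[Master theorem for estimation]\label{thm:master}
Let $\tbeta\in\mathscr{R}(T^\alpha)$ for some $\alpha\in(0,1/2]$, and put
\[
\Theta:=T^\alpha(CT+\lambda)^{-1}C(TC+\lambda)^{-1}T^\alpha,\qquad d(\lambda):=\frac{\tr(\Theta)}{\|\Theta\|},\qquad\omega:=1\vee\frac{\log(1/\delta)}{d(\lambda)}.
\]
Suppose that, for some constant $K$,
\begin{equation}\label{eq:conditions}
\delta\in(0,1/e],\qquad n\ge12000\log(1/\delta),\qquad\frac{12000\tr(\Lambda)}{n}\le\lambda\le K\|\Lambda\|.
\end{equation}
Then with probability at least $1-3\delta$,
\begin{equation}\label{eq:master}
\begin{split}
\|\hat\beta-\tbeta\|\lesssim{}&\bias(\lambda)+\|\Xi\|^{1/4}\sqrt{\frac{(\sigma^2+\sqrt\varkappa)N(\lambda)}{n\delta}}\\
&+\lambda\|\Xi\|^{1/4}\big(\|\Lambda\|^{1/2}+\sqrt\lambda\big)\|T\|^{\frac12-\alpha}\|T^{-\alpha}\tbeta\|\sqrt{\frac{\omega\,\|\Theta\|\tr(\Theta)}{n}},
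\end{split}
\end{equation}
where the implied constant depends only on $K$. If also $\|C^{1/2}\tbeta\|^2\le K(\sigma^2+\sqrt\varkappa)$, the last term can be deleted.
\end{theorem}

\begin{remark}
(i) The inequality printed in BMS is \eqref{eq:master} with $\omega=1$. When bounding their Term 5 they assume $d(\lambda)\ge\log(1/\delta)$, which is exactly the case $\omega=1$. Theorem~\ref{thm:master} also gives the printed inequality at every $\delta$ if the constant may depend on $\delta$, because $d(\lambda)\ge1$. It does so with a constant free of $n$, $\lambda$ and $\delta$ in any fixed model with $\sigma^2+\sqrt\varkappa>0$, by its last sentence. In the remaining case, the noiseless linear model, such a constant need not exist; see Proposition~\ref{prop:omega}.

(ii) BMS also assume $n\gtrsim d(\lambda)$ and, when $\varkappa>0$, that $\tr(C^{1/2})<\infty$. Neither is needed here.
\end{remark}

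\section{Interpreting the conditions of the master theorem}\label{sec:interpret}

Three points in the statement of BMS must be read as their proof reads them. The first is the restriction on $\delta$. The next result, proved in Section~\ref{sec:proof3}, shows that it cannot be dropped while leaving the bound unchanged.

\begin{proposition}\label{prop:omega}
Let $T\phi_j=C\phi_j=j^{-4}\phi_j$, $\beta^*=\phi_1$, $g(x)=x$, $\sigma=0$ and $\alpha=1/2$. For every $M\ge1$ there are $\lambda\le\|\Lambda\|$, $\delta\le1/e$ and
\[
n\ge M\big[d(\lambda)\vee\log(1/\delta)\vee\tr(\Lambda)/\lambda\big]
\]
such that, with probability greater than $3\delta$, the error $\|\hat\beta-\tbeta\|$ exceeds $M$ times the right side of \eqref{eq:master} with $\omega$ replaced by $1$.
\end{proposition}

The other two points concern $\varkappa$ and $\sigma^2$. In both examples below, $T=C=\phi_1\otimes\phi_1$, $\lambda=1$ and $\delta=1/10$. Thus $X=z\phi_1$ with $z\sim N(0,1)$, and $\hat\beta=\phi_1\sum_iY_iz_i/(n+\sum_iz_i^2)$.

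\begin{example}[Scale of the link]
BMS write $g(\langle X,\tbeta\rangle)$ in the definition of $\varkappa$, and their proof identifies $Y-g(\langle X,\tbeta\rangle)$ with $\epsilon$. This amounts to replacing $(g,\beta^*)$ by $(g(\cdot/\vartheta),\vartheta\beta^*)$, which changes neither the model nor $\tbeta$. Their $\varkappa$ is then ours. Without this normalization no absolute constant works. Take $\beta^*=\phi_1$, $\sigma=0$ and $g(x)=\vartheta x+x^2$, and let $\vartheta\to0$ with $n$ fixed. The bound would tend to zero, whereas $\hat\beta-\tbeta\to\phi_1\sum_iz_i^3/(n+\sum_iz_i^2)\ne0$ almost surely.
\end{example}

\begin{example}[Exogenous noise]
BMS take the noise to be exogenous and factor $\E[\epsilon^2]$ out of expectations involving $X$. Our condition $\E[\epsilon^2\mid X]\le\sigma^2$ covers this. A bound on $\E[\epsilon^2]$ alone would not give an absolute constant. Take $\beta^*=0$, $g(x)=x$ and $\epsilon=\pm\sqrt n\,\mathbf{1}\{|z|>t_n\}$, with an independent fair sign and $\Prob(|z|>t_n)=1/n$. Then $\E\epsilon^2=1$ and the bound would be $O(n^{-1/2})$. With probability tending to $1/e>3\delta$, however, exactly one $\epsilon_i$ is nonzero and $\sum_iz_i^2\le2n$. On this event $\|\hat\beta\|\ge t_n/(3\sqrt n)$, and $t_n\to\infty$.
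\end{example}

\section{Consequences for prediction error}\label{sec:prediction}

The same bound on $u$ controls prediction, as shown in Section~\ref{sec:proof4}.

\begin{theorem}[Master theorem for prediction]\label{thm:prediction}
Under the conditions of Theorem~\ref{thm:explicit}, and in particular under \eqref{eq:conditions}, with probability at least $1-3\delta$,
\[
\|C^{1/2}(\hat\beta-\tbeta)\|\le\frac32\,\rho(\lambda)+2\sqrt{\frac{(\sigma^2+\sqrt{3\varkappa})N(\lambda)}{n\delta}}.
\]
\end{theorem}

For the linear model, squaring gives Theorem 5.1 of BMS without its term involving $\Theta$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:explicit}}\label{sec:proof1}

We bound the three terms of \eqref{eq:error}. Since $p\ge\log(1/\delta)$, Markov's inequality shows that any $V$ satisfies
\begin{equation}\label{eq:markov}
\|V\|\le e\|V\|_p\quad\text{with probability at least }1-\delta.
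\end{equation}
Lemma~\ref{lem:product} gives, for every fixed $f\in L^2(S)$,
\begin{equation}\label{eq:key}
\|Df\|_p\le4\sqrt{p/n}\,\|C^{1/2}f\|.
\end{equation}

\subsubsection*{Bounding \texttt{Term 1}}

This term is the average of $n$ independent copies of $(\epsilon+\eta)W$, which is centered by \eqref{eq:stein}. For each Gaussian coordinate $w_j:=\langle W,\phi_j\rangle$, conditioning on $X$ and the Cauchy--Schwarz inequality give
\[
\E[(\epsilon+\eta)^2w_j^2]\le\E[(\sigma^2+\eta^2)w_j^2]\le(\sigma^2+\sqrt{3\varkappa})\,\E w_j^2.
\]
Sum over $j$ and apply Markov's inequality. With probability at least $1-\delta$,
\begin{equation}\label{eq:term1}
\|\texttt{Term 1}\|^2\le\frac{(\sigma^2+\sqrt{3\varkappa})N(\lambda)}{n\delta}.
\end{equation}

\subsubsection*{Bounding \texttt{Term 2}}

Take $f=\tbeta-\beta_\lambda$ in \eqref{eq:key}. By \eqref{eq:markov}, with probability at least $1-\delta$,
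\begin{equation}\label{eq:term2}
\|\texttt{Term 2}\|\le4e\,\rho(\lambda)\sqrt{p/n}.
\end{equation}

\subsubsection*{Bounding \texttt{Term 3}}

Let $Z:=\sum_{j\le m}z_j\phi_j$, where the $z_j$ are independent standard Gaussians, independent of the data. Let $P_m$ be the orthogonal projection onto the span of $\phi_1,\dots,\phi_m$. For a fixed bounded operator $A$ and a unit vector $x$, we have $\|AZ\|\ge|\langle AZ,x\rangle|$, and $\langle AZ,x\rangle$ has the law of $\|P_mA^*x\|z_1$. Taking $p$th moments and then the supremum over $x$,
\begin{equation}\label{eq:test}
\|AP_m\|^p\,\E|z_1|^p\le\E\|AZ\|^p.
\end{equation}
Apply \eqref{eq:test} to $A=DQ^*$ conditionally on the data, and then \eqref{eq:key} to $f=Q^*Z$ conditionally on $Z$. Since $\|C^{1/2}Q^*Z\|=\|\Sigma^{1/2}Z\|$, this gives
\[
\|DQ^*P_m\|_p\,\|z_1\|_p\le\|DQ^*Z\|_p\le4\sqrt{p/n}\,\|\Sigma^{1/2}Z\|_p\le4\sqrt{p/n}\,\sqrt{2p}.
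\]
The last step is Lemma~\ref{lem:norm}, as $\Sigma^{1/2}Z$ has covariance $\Sigma^{1/2}P_m\Sigma^{1/2}\preceq\Sigma$. Writing $p=2k$, we have $\E z_1^{2k}=(2k-1)!!\ge k!\ge(k/e)^k$, so $\|z_1\|_p\ge\sqrt{p/(2e)}$. Divide by this and let $m\to\infty$. Since $\|DQ^*P_m\|\uparrow\|DQ^*\|$, monotone convergence yields $\|DQ^*\|_p\le8\sqrt{ep/n}$. By \eqref{eq:markov} and $n\ge6000p>256e^3p$, with probability at least $1-\delta$,
\begin{equation}\label{eq:term3}
\|DQ^*\|\le\tfrac12,\qquad\text{and so}\qquad\|\texttt{Term 3}\|\le\tfrac12\|u\|.
\end{equation}

\subsubsection*{Combining the bounds}

With probability at least $1-3\delta$, all of \eqref{eq:term1}, \eqref{eq:term2} and \eqref{eq:term3} hold. As $8e<22$, equation \eqref{eq:error} then gives
\begin{equation}\label{eq:u}
\|u\|\le2\sqrt{\frac{(\sigma^2+\sqrt{3\varkappa})N(\lambda)}{n\delta}}+22\,\rho(\lambda)\sqrt{\frac pn}.
\end{equation}
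The norm of the self-adjoint operator $QQ^*=\Lambda_\lambda^{-1/2}T\Lambda_\lambda^{-1/2}$ is its spectral radius, and this operator is similar to $\Lambda_\lambda^{-1}T$. Hence $\|Q\|^2\le\|\Lambda_\lambda^{-1}T\|=\|\Xi\|^{1/2}$. The theorem follows from $\|\hat\beta-\tbeta\|\le\bias(\lambda)+\|Q\|\|u\|$. \qed

\subsection{Proof of Theorem~\ref{thm:master}}\label{sec:proof2}

Put $\tau:=\log(1/\delta)\ge1$. We have $p\le2(N(\lambda)\vee\tau)$ and $N(\lambda)\le\tr(\Lambda)/\lambda$, so \eqref{eq:conditions} implies $n\ge6000p$. Thus Theorem~\ref{thm:explicit} applies, and it remains to bound $\rho(\lambda)\sqrt p$.

Write $\tbeta=T^\alpha h$ with $\|h\|=\|T^{-\alpha}\tbeta\|$. Since $\tbeta-\beta_\lambda=\lambda(TC+\lambda)^{-1}\tbeta$,
\begin{equation}\label{eq:rho}
\rho(\lambda)^2=\lambda^2\langle h,\Theta h\rangle\le\lambda^2\|\Theta\|\|h\|^2.
\end{equation}
Next, $\|\Sigma\|=\|\Lambda\|/(\|\Lambda\|+\lambda)\ge1/(1+K)$, so
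\begin{equation}\label{eq:p}
p\le2(1+K)\big(\tr(\Sigma)\vee\tau\|\Sigma\|\big).
\end{equation}
By the first identity in \eqref{eq:Q}, $\Sigma=B\Theta B^*$ with $B:=\Lambda_\lambda^{1/2}T^{1/2-\alpha}$. Therefore
\[
\tr(\Sigma)\vee\tau\|\Sigma\|\le\|B\|^2\,\omega\tr(\Theta),\qquad\|B\|\le\big(\|\Lambda\|^{1/2}+\sqrt\lambda\big)\|T\|^{\frac12-\alpha}.
\]
Together with \eqref{eq:rho} and \eqref{eq:p}, this proves \eqref{eq:master}.

For the last assertion, $C^{1/2}(\tbeta-\beta_\lambda)=\lambda(C^{1/2}TC^{1/2}+\lambda)^{-1}C^{1/2}\tbeta$ shows that $\rho(\lambda)\le\|C^{1/2}\tbeta\|$. Also \eqref{eq:p} and $\tau\le1/\delta$ give $p\le2(1+K)N(\lambda)/\delta$. Under the extra hypothesis, then, $\rho(\lambda)^2p\lesssim(\sigma^2+\sqrt\varkappa)N(\lambda)/\delta$. \qed

\subsection{Proof of Proposition~\ref{prop:omega}}\label{sec:proof3}

Fix $r\in(0,1/2]$ with $2r^2\le1/M$ and an integer $k\ge2$ with $rk^2\ge4M$. Set $\lambda:=k^{-8}$ and $\delta:=e^{-2r^2n}$. The conditions on $\lambda$, $\delta$ and $n$ hold for all large $n$. As $n\to\infty$, the right side of \eqref{eq:master} with $\omega$ replaced by $1$ tends to $\bias(\lambda)=\lambda/(1+\lambda)<\lambda$. So it suffices to show that $E_n:=\{\|\hat\beta-\phi_1\|>M\lambda\}$ has probability greater than $3\delta$ for large $n$.

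Let $\Prob'$ be the Gaussian model obtained by giving the coordinates $1$ and $k$ of $X$ correlation $r$, with all else unchanged, and let $C'$ be its covariance. Under $\Prob'$, the law of large numbers gives
\[
\hat\beta-\phi_1=-\lambda(T\hat C+\lambda)^{-1}\phi_1\longrightarrow-\lambda(TC'+\lambda)^{-1}\phi_1.
\]
On the invariant plane spanned by $\phi_1$ and $\phi_k$,
\[
TC'+\lambda=\begin{pmatrix}1+\lambda&rk^{-2}\\ rk^{-6}&2\lambda\end{pmatrix}.
\]
The $k$th coordinate of the limit is therefore $rk^2\lambda/(2+2\lambda-r^2)>M\lambda$, and so $\Prob'(E_n)\to1$. Let $L_n$ be the log-likelihood ratio of $\Prob'$ to $\Prob$ for $n$ observations. Under $\Prob'$ we have $L_n/n\to-\frac12\log(1-r^2)<r^2$. Hence, for large $n$,
\[
\Prob(E_n)\ge e^{-r^2n}\,\Prob'\big(E_n\cap\{L_n\le r^2n\}\big)\ge\tfrac12e^{-r^2n}>3\delta,
\]
as required. \qed

\subsection{Proof of Theorem~\ref{thm:prediction}}\label{sec:proof4}

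By \eqref{eq:error}, $\|C^{1/2}(\hat\beta-\beta_\lambda)\|=\|\Sigma^{1/2}u\|\le\|u\|$. Add $\rho(\lambda)$, apply \eqref{eq:u}, and use $22\sqrt{p/n}\le1/2$. \qed

\appendix

\section{Auxiliary results}\label{sec:aux}

The first lemma is a standard moment bound. The second uses the classical decoupling by rotation, as in \citet{LV}.

\begin{lemma}\label{lem:norm}
Let $q\ge1$, and let $G$ be a centered Gaussian element of a separable Hilbert space whose covariance has norm at most $1$ and trace at most $q$. Then $\|G\|_q\le\sqrt{2q}$.
\end{lemma}

\begin{proof}
Let $\gamma_j\in[0,1]$ be the eigenvalues of the covariance. Using $y\le e^{y-1}$, and then $(1-\gamma/2)^{-1}\le1+\gamma\le e^\gamma$ for $\gamma\in[0,1]$, we get
\[
\E\Big(\frac{\|G\|^2}{2q}\Big)^{q/2}\le e^{-q/2}\,\E e^{\|G\|^2/4}=e^{-q/2}\prod_j(1-\gamma_j/2)^{-1/2}\le1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:product}
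If $1\vee N(\lambda)\le p\le n$, then $\|Df\|_p\le4\sqrt{p/n}\,\|C^{1/2}f\|$ for every $f\in L^2(S)$.
\end{lemma}

\begin{proof}
With $\xi_i:=\langle X_i,f\rangle$ and $W_i:=QX_i$, we have $nDf=\sum_i(\xi_iW_i-\E[\xi_iW_i])$. This vanishes almost surely if $C^{1/2}f=0$. Otherwise rescale $f$ so that $\|C^{1/2}f\|=1$; then $\xi:=(\xi_i)_{i\le n}$ is a standard Gaussian vector.

Let $(X_i')$ be an independent copy of $(X_i)$. The elements $X_i^\pm:=(X_i\pm X_i')/\sqrt2$ are $2n$ independent copies of $X$. In the corresponding notation,
\[
\xi_iW_i-\xi_i'W_i'=\xi_i^+W_i^-+\xi_i^-W_i^+.
\]
Jensen's inequality and the triangle inequality give
\[
n\|Df\|_p\le\Big\|\sum_i(\xi_iW_i-\xi_i'W_i')\Big\|_p\le2\Big\|\sum_i\xi_i^+W_i^-\Big\|_p=2\|\xi\|_p\|W\|_p,
\]
where the equality holds because, given $\xi^+$, the sum is centered Gaussian with covariance $\|\xi^+\|^2\Sigma$. By Lemma~\ref{lem:norm}, $\|\xi\|_p\le\|\xi\|_n\le\sqrt{2n}$ and $\|W\|_p\le\sqrt{2p}$.
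\end{proof}

\end{document}
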